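# A short proof that string grammars compress trees exponentially better than tree grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganardi, Hucke, Lohrey and Noeth proved that the preorder traversal of a binary tree can have a straight-line program exponentially smaller than every tree straight-line program for the tree. We prove this from the definitions with one counting lemma. The tree with preorder traversal

$$(g f^{k-1})^{k}\; a\; (b a^{k})^{k-1}\, b$$

has a string grammar of size $O(\log k)$, but every tree straight-line program for it has size at least $k$. The same count shows that preorder and balanced-parenthesis encodings are incomparable under grammar compression, which answers a question of the same authors.

## 1. Known results and what is new

The main separation theorem of Ganardi, Hucke, Lohrey and Noeth compares straight-line programs (SLPs) with tree straight-line programs (TSLPs).

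> **Theorem** [5, Theorem 7]. For every $n>0$ there is a binary tree whose preorder traversal has an SLP of size $n^{O(1)}$, while its smallest TSLP has size $\Omega(2^{n/2})$.

Their proof is the simplest I know of. It has three steps.

1. It cites a theorem of Bertoni, Choffrut and Radicioni [1]: there are two words with SLPs of size $n^{O(1)}$ whose letter-by-letter interleaving needs an SLP of size $\Omega(2^{n/2})$. These words are written on the spine and the leaves of a comb-shaped tree.
2. It cites a theorem of Lohrey, Maneth and Schmidt-Schauß [8] to convert an arbitrary TSLP for the comb into one with at most one parameter per nonterminal.
3. It normalises this TSLP further and translates it into an SLP for the two words read in parallel.

Interleaving of strings has been studied again recently [9]. A different string lower bound, however, would replace only step 1.

The proof below needs none of the three steps and uses no outside result. It gives a stronger statement.

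**Theorem 1.** *For every $n\ge1$ there is a full binary tree with $2\cdot4^n+1$ nodes, over a fixed alphabet of four symbols, whose preorder traversal has an SLP of size at most $12n+2$, while every TSLP for the tree has size at least $2^n$.*

In terms of the SLP size $m$, the theorem of [5] as stated gives a lower bound of $2^{m^{\Omega(1)}}$, and Theorem 1 gives $2^{\Omega(m)}$. This is optimal up to the constant in the exponent: an SLP of size $m$ produces at most $2^m$ letters, and a tree with $N$ nodes has a TSLP of size $N$.

Sections 2 and 3 contain the whole proof. Section 4 is a further application.

**Credit.** The comb shape comes from [5]. The principle that a new substring must cross a boundary in some rule is standard. It underlies the substring-counting lemma of Charikar et al. [4] and the string attractors of Kempa and Prezza [7]. Related notions for trees appear in [6] and [10]. The word $(ba^k)^{k-1}b$ is an identity matrix read row by row, a familiar example in two-dimensional compression [3]. What is new is the comb with periods $k$ and $k+1$, together with a family of non-overlapping patterns that can be counted directly in an arbitrary TSLP.

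## 2. Definitions

We use the model of [5]. Trees are rooted, ordered and labelled, and the rank of a label is the number of children of its node. The *preorder traversal* lists the root label and then the traversals of the subtrees from left to right.

An **SLP** is an acyclic context-free grammar with exactly one rule per nonterminal. Its size is the total length of the right-hand sides.

A **TSLP** is an acyclic grammar with exactly one rule

$$A(x_1,\dots,x_r)\to s$$

for each nonterminal $A$, where $r\ge0$ is the rank of $A$. Here $s$ is a tree over terminals, nonterminals and the *parameters* $x_1,\dots,x_r$. Parameters are leaves, and each occurs at most once in $s$. We write $|s|$ for the number of non-parameter nodes of $s$. The size of the TSLP is the sum of $|s|$ over all rules.

The tree $\operatorname{val}(A)$ is obtained from $s$ by replacing, bottom-up, each subterm $B(s_1,\dots,s_q)$, where $B$ is a nonterminal, by $\operatorname{val}(B)$ with $s_j$ substituted for $x_j$. The TSLP produces $\operatorname{val}(S)$, where $S$ is a start nonterminal of rank $0$.

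No substitution duplicates an argument. So each non-parameter node of $s$ contributes at most one connected **piece** to $\operatorname{val}(A)$:

- a terminal contributes a single node;
- a nonterminal $B$ contributes a copy of $\operatorname{val}(B)$ without its parameter leaves.

A node contributes nothing if it lies in a discarded argument, or if its copy is empty. The pieces, of which there are at most $|s|$, partition the non-parameter nodes of $\operatorname{val}(A)$.

## 3. Proof of Theorem 1

Let $f,g$ have rank $2$ and let $a,b$ have rank $0$. A **hook of length $i\ge0$** in a tree consists of nodes $u_0,\dots,u_i$, each the left child of the previous one, together with their right children, such that

- $u_0,\dots,u_i$ are labelled $g,f,\dots,f$, and
- their right children are labelled $a,\dots,a,b$.

The hooks of lengths $0$, $1$ and $2$ are shown below. The dot stands for an arbitrary subtree and is not part of the hook.

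```
    g            g              g
   / \          / \            / \
  .   b        f   a          f   a
              / \            / \
             .   b          f   a
                           / \
                          .   b
```

*In any tree, distinct hooks are disjoint.* Indeed, any node of a hook determines $u_0$, the nearest $g$ at or above that node. In turn $u_0$ determines the hook: walk left until the right child is a $b$.

**Lemma 2.** *A tree produced by a TSLP of size $m$ has hooks of at most $m$ different lengths.*

*Proof.* List the nonterminals so that each comes after all those in its right-hand side. Consider a nonterminal $A$ with right-hand side $s$. Call a hook in $\operatorname{val}(A)$ *new* if no hook of the same length occurs in $\operatorname{val}(B)$ for an earlier $B$.

A new hook does not lie within one piece, because a piece is a single node or a copy of part of an earlier $\operatorname{val}(B)$. Being connected, the hook therefore contains an edge joining two pieces. The lower end of that edge is the root of a piece. Hooks are disjoint and there are at most $|s|$ pieces, so $\operatorname{val}(A)$ has at most $|s|$ new hooks.

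Every hook length in $\operatorname{val}(S)$ is the length of a new hook for some nonterminal. Summing over the rules gives at most $m$ lengths. ∎

**The tree.** For $k\ge2$, let $t_k$ have inner nodes $v_0,\dots,v_{k^2-1}$, each the left child of the previous one. All other children are leaves. Label the nodes as follows.

- The node $v_p$ is labelled $g$ if $k$ divides $p$, and $f$ otherwise.
- The right child of $v_p$ is labelled $b$ if $k+1$ divides $p$, and $a$ otherwise.
- The left child of $v_{k^2-1}$ is labelled $a$.

For $k=4$, reading downwards from the root:

```
label of v_p :  g f f f | g f f f | g f f f | g f f f
right child  :  b a a a | a b a a | a a b a | a a a b
```

**Lower bound.** Let $0\le i<k$. Among the integers $ik,\,ik+1,\,\dots,\,ik+i=i(k+1)$, only the first is divisible by $k$ and only the last is divisible by $k+1$. So $v_{ik},\dots,v_{ik+i}$ and their right children form a hook of length $i$. By Lemma 2, every TSLP for $t_k$ has size at least $k$.

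**Upper bound.** The preorder traversal lists the inner nodes downwards, then the leftmost leaf, then the right children upwards. Since $k^2-1=(k-1)(k+1)$, it equals

$$(g f^{k-1})^{k}\; a\; (b a^{k})^{k-1}\, b,$$

a word of length $2k^2+1$. It is produced by

$$S\to U\,U^{k-1}\,a\,V^{k-1}\,b,\qquad U\to g\,f^{k-1},\qquad V\to b\,a\,a^{k-1}.$$

Take $k=2^n$. Replace each of the four powers $X^{k-1}$ by a nonterminal $X_n$, with rules $X_1\to X$ and $X_{j+1}\to X_jX_jX$ for $1\le j<n$. The resulting SLP has size $10+4(3n-2)=12n+2$. This proves Theorem 1. ∎

**Remark.** The lower bound for $t_k$ is tight up to a constant factor. Take the rules $F_0(x)\to x$ and $F_j(x)\to f(F_{j-1}(x),a)$ for $1\le j<k$. The first block of $k$ inner nodes is $g(F_{k-1}(x),b)$. For $1\le i<k$, the block starting at $v_{ik}$ is $g(F_{i-1}(f(F_{k-1-i}(x),b)),a)$. Nesting these blocks gives a TSLP of size at most $8k$.

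## 4. A further application: balanced parentheses

Write $1$ for an opening parenthesis and $0$ for a closing one. An unlabelled ordered tree $t$ has three standard encodings.

- $\operatorname{pre}(t)$ lists the degrees (numbers of children) in preorder. It is the preorder traversal over an alphabet with one symbol of each rank.
- $\operatorname{dfuds}(t)$ is obtained from $\operatorname{pre}(t)$ by replacing each degree $d$ by $1^d0$ and prefixing a $1$ [2].
- $\operatorname{bp}(t)=1\operatorname{bp}(s_1)\cdots\operatorname{bp}(s_d)\,0$, where $s_1,\dots,s_d$ are the subtrees of the root.

Theorem 9 of [5], also deduced from [1], shows that $\operatorname{pre}$ and $\operatorname{dfuds}$ can have exponentially smaller SLPs than $\operatorname{bp}$. The authors ask whether the opposite can happen [5, end of Section 4.2]. Part (a) below reproves their theorem, taking $k=2^n$. Part (b) answers their question; I know of no earlier answer.

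**Theorem 3.** *For every $k\ge2$ there are unlabelled trees $y_k$ and $z_k$ with $\Theta(k^2)$ nodes such that:*

*(a) $y_k$ is full binary, $\operatorname{pre}(y_k)$ and $\operatorname{dfuds}(y_k)$ have SLPs of size $O(\log k)$, and every SLP for $\operatorname{bp}(y_k)$ has size at least $k-1$;*

*(b) $z_k$ has maximum degree $2$, $\operatorname{bp}(z_k)$ has an SLP of size $O(\log k)$, and every SLP for $\operatorname{pre}(z_k)$ or $\operatorname{dfuds}(z_k)$ has size at least $k-1$.*

*Proof.* Call a set $W$ of words of length at least $2$ *non-overlapping* if, in every word, distinct occurrences of members of $W$ are disjoint. The count of Lemma 2 gives:

$(*)$ *If $W$ is non-overlapping, a word with an SLP of size $m$ has at most $m$ members of $W$ as factors.*

Indeed, a rule $A\to s$ cuts the word produced by $A$ into at most $|s|$ nonempty pieces. An occurrence of a member of $W$ not seen for any earlier nonterminal crosses a boundary, so it contains the first letter of a piece. By disjointness there are at most $|s|$ such occurrences.

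We use the sets

$$W_1=\{1101000(100)^i0: i\ge1\},\quad W_2=\{01^{i-1}2: i\ge1\},\quad W_3=\{00(10)^{i-1}11: i\ge1\}.$$

In each set no member is a prefix of another, so two distinct occurrences cannot start at the same position. Nor can one start at a later position inside another. The members begin with $11$, $0$ and $00$ respectively, contain this marker nowhere else, and end with a letter different from their first. Hence each of the three sets is non-overlapping.

**(a)** Obtain $y_k$ from $t_k$ by the substitutions $g(x,x')\mapsto f(a,f(x,x'))$ and $b\mapsto f(a,a)$, which are those used in [5]. On the preorder traversal they act as $g\mapsto faf$ and $b\mapsto faa$. By repeated squaring, $\operatorname{pre}(y_k)$ and $\operatorname{dfuds}(y_k)$ have SLPs of size $O(\log k)$.

The word $\operatorname{bp}(y_k)$ ends in $c_{k^2-1}\cdots c_1c_0$. Here $c_p$ begins with $10$ or $110100$, according as the right child of $v_p$ is $a$ or $b$. This is followed by $0$ or $00$, according as $v_p$ is labelled $f$ or $g$. For $1\le i<k$, the hook of length $i$ therefore gives the factor

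$$c_{ik+i}\cdots c_{ik}=1101000\,(100)^{i-1}\,1000\in W_1 .$$

These $k-1$ factors are distinct, so $(*)$ applies.

**(b)** Start with a downward path $w_0,\dots,w_{k^2}$. For each $1\le i<k$, give $w_{ik}$ a new leaf as its first child, and give $w_{i(k+1)}$ a new leaf as its last child. No node receives two leaves, since $k$ does not divide $i(k+1)$. The resulting tree $z_k$ has maximum degree $2$, and

$$\operatorname{bp}(z_k)=1^k\,(110\,1^{k-1})^{k-1}\;10\;(100\,0^k)^{k-1}\,0 .$$

This word has an SLP of size $O(\log k)$ by repeated squaring.

For $1\le i<k$, the part of $\operatorname{pre}(z_k)$ from $w_{ik}$ to $w_{ik+i}$ reads $2\,0\,1^{i-1}\,2$. In $\operatorname{dfuds}(z_k)$ it becomes $110\,0\,(10)^{i-1}\,110$. So $\operatorname{pre}(z_k)$ contains $k-1$ members of $W_2$, and $\operatorname{dfuds}(z_k)$ contains $k-1$ members of $W_3$. Apply $(*)$. ∎

**Remark.** Part (b) is impossible for full binary trees. For such a tree, $\operatorname{pre}(t)$ is obtained by scanning $\operatorname{bp}(t)$ and writing $2$ for each occurrence of $11$ and $0$ for each occurrence of $10$. Given an SLP for $\operatorname{bp}(t)$, first delete the nonterminals that produce the empty word. Between adjacent symbols of each right-hand side, insert the letter, if any, written for the pair of parentheses meeting there. Then erase the original terminals. The result is an SLP for $\operatorname{pre}(t)$ of at most twice the size.

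## References

[1] A. Bertoni, C. Choffrut, R. Radicioni. Literal shuffle of compressed words. *IFIP TCS 2008*, 87–100.

[2] D. Benoit, E. D. Demaine, J. I. Munro, R. Raman, V. Raman, S. S. Rao. Representing trees of higher degree. *Algorithmica* 43(4):275–292, 2005.

[3] L. Carfagna, G. Manzini, G. Romana, M. Sciortino, C. Urbina. Generalization of repetitiveness measures for two-dimensional strings. *SPIRE 2024*.

[4] M. Charikar, E. Lehman, D. Liu, R. Panigrahy, M. Prabhakaran, A. Sahai, A. Shelat. The smallest grammar problem. *IEEE Transactions on Information Theory* 51(7):2554–2576, 2005.

[5] M. Ganardi, D. Hucke, M. Lohrey, E. Noeth. Tree compression using string grammars. arXiv:1504.05535, 2015; also *LATIN 2016* and *Algorithmica*, 2018. Numbering follows the arXiv version.

[6] P. Gawrychowski, A. Jeż. LZ77 factorisation of trees. *FSTTCS 2016*, LIPIcs 65, 35:1–35:15.

[7] D. Kempa, N. Prezza. At the roots of dictionary compression: string attractors. *STOC 2018*.

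[8] M. Lohrey, S. Maneth, M. Schmidt-Schauß. Parameter reduction and automata evaluation for grammar-compressed trees. *Journal of Computer and System Sciences* 78(5):1651–1669, 2012.

[9] M. G. Mayer. Copying along arithmetic progressions cannot simulate interleaving with polylogarithmic loss. arXiv:2611.20980, 2026.

[10] N. Prezza. On locating paths in compressed tries. arXiv:2004.01120, 2020.
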